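\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{esint}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bE{\mathbb{E}}
\def\bH{\mathbb{H}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\fB{\mathfrak{B}}
\DeclareMathOperator{\Tail}{Tail}

\begin{document}
\title[Parabolic equations with general memory kernels]{$L_p$-estimates for parabolic equations with general memory kernels and coefficients measurable in time}
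\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove weighted mixed-norm solvability for non-divergence form parabolic equations with the time derivative $\partial_t(\beta u+k*u)$, where $k$ is any convex kernel that decreases to zero and is unbounded if $\beta=0$. No scaling condition is imposed, and the estimates are uniform in $\beta$ and $k$. The leading coefficients may be merely measurable in time and, apart from one entry, in one spatial direction. For model coefficients, the $L_p$-estimate holds for every nonincreasing kernel with the constant of the classical parabolic estimate. We also show that the estimate fails for Caputo derivatives of every order $\alpha\in(1,2)$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq:main}
-\partial_t^\phi u+a^{ij}(t,x)D_{ij}u+b^i(t,x)D_iu+c(t,x)u-\lambda u=f(t,x)
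\end{equation}
in $\bR^d_T:=(0,T)\times\bR^d$ with the zero initial condition, where $\lambda\ge0$ and
$$
\partial_t^\phi u(t,x)=\frac{\partial}{\partial t}\Big(\beta u(t,x)+\int_0^tk(t-s)u(s,x)\,ds\Big).
$$
Here $\beta\ge0$, the kernel $k\ge0$ is nonincreasing, and $\phi$ is the Laplace symbol of the operator. The symbol $\phi(z)=z$ gives $u_t$, and $\phi(z)=z^\alpha$ gives the Caputo derivative of order $\alpha\in(0,1)$. Other examples are multi-term and distributed order derivatives, the tempered derivative $(1+z)^\alpha-1$, and operators of order zero such as $\log(1+z)$. All of these have convex kernels.

For every unbounded symbol with $\phi(0)=0$ and a convex kernel, we prove that \eqref{eq:main} is uniquely solvable in mixed-norm spaces with Muckenhoupt weights. When $\lambda\ge\lambda_0$, the solution satisfies
$$
\big\||\partial_t^\phi u|+|D^2u|+\sqrt\lambda|Du|+\lambda|u|\big\|_{L_{p,q,w}(\bR^d_T)}\le N\|f\|_{L_{p,q,w}(\bR^d_T)},
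$$
where $N$ and $\lambda_0$ depend neither on $\phi$ nor on $T$. The coefficients $b^i$ and $c$ are bounded. The matrix $(a^{ij})$ is uniformly elliptic, and at small scales it is close in the mean to matrices that are measurable in $t$ and one spatial variable, with one diagonal entry depending on only one of these two variables. The required closeness is also independent of $\phi$. See Assumption \ref{ass} and Proposition \ref{prop:osc}.

For equations with $u_t$, coefficients measurable in $t$ with small mean oscillations in $x$ were introduced by Krylov \cite{Kr07}. Measurability in a spatial variable was allowed by Kim and Krylov \cite{KK07}, and Dong \cite{Do12} obtained the full range $p\in(1,\infty)$. The idea of letting that variable change with the location and the scale comes from \cite{Kr09,Do08}.

For time-independent spatial operators, maximal regularity with general kernels belongs to the theory of Volterra equations; see \cite{CP92,Pr93,Za05}. Kim, Kim, and Lim \cite{KKL17} treated Caputo derivatives of order $\alpha\in(0,2)$ and coefficients that are piecewise continuous in $t$ and uniformly continuous in $x$. Our starting point is the theorem of Dong and Kim \cite[Theorem 2.4]{DK19}, which gives the $L_p$-solvability for $\alpha\in(0,1)$ and the coefficients of \cite{Kr07}. The same authors later added weights and mixed norms \cite{DK21a} and measurability in $x_1$ \cite{DK21b}, and combined the two in \cite{DK23}. The last paper contains the strongest result on \eqref{eq:main} with rough coefficients that we know of. Non-local spatial operators are studied in \cite{DL23,DR26}, and partial Schauder estimates in \cite{CR26}. In \cite{DK19,DK21a,DK21b,DK23} the kernel is a power, and the constants depend on $\alpha$.

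We go beyond the non-divergence form theorem of \cite{DK23} in three respects.
\begin{enumerate}
\item The power kernel is replaced with a convex kernel subject to no scaling or doubling condition. For the coefficients of \cite{DK21b} and unweighted $L_p$ spaces, every nonincreasing kernel is allowed (Theorem \ref{thm:transfer}).
\item The constants are independent of the kernel (Theorem \ref{thm:main}). In particular, they are uniform as $\alpha\to0$ and as $\alpha\to1$.
\item For the Caputo derivative itself the class of coefficients is larger, since the direction of measurability may change from one cylinder to another (Remark \ref{rem:compare}).
\end{enumerate}
For $\alpha\in(1,2)$, Dong and Liu \cite{DL22} proved the solvability when the mean oscillations are small in both $t$ and $x$, and pointed out that the method of \cite{DK19} breaks down. Theorem \ref{thm:wave} shows that in this range the estimate itself is false for coefficients measurable in time. We do not consider divergence form equations, domains, or nonzero initial data.

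The proofs in \cite{DK19,DK23} rest on parabolic Sobolev embeddings. These degenerate as $\alpha\to0$, and for $\phi(z)=\log(1+z)$ the solution space has no additional integrability in time. We use two other ingredients.

The first is a transference principle. The operator $-\partial_t^\phi$ generates the process $t-S_\rho$, where $S$ is a subordinator. Along each path of $S$ we solve a classical parabolic equation whose coefficients are measurable in $\rho$. The solution of the non-local equation is a conditional expectation of these solutions, so Jensen's inequality carries the classical estimate over. Probabilistic representations for equations with memory are well known (see, for instance, \cite{Ch17}). The idea of averaging pathwise estimates without changing the constant was used by Krylov and Priola \cite{KP17}, who randomize the spatial variables.

The second ingredient is that the commutator of $\partial_t^\phi$ with a cutoff function, composed with $(\partial_t^\phi)^{-1}$, improves integrability in time uniformly over convex kernels, although neither factor does so alone. This leads at every scale to an identity $D^2u=\cR f+\cE D^2u+\cT D^2u$, in which $\cE$ is small and $\cT$ improves integrability. We iterate the identity and then, as in \cite{DK19}, use the level set method of Caffarelli and Peral \cite{CP98}. The form with finite exponents and weights follows \cite{Sh05,AM07}.

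Section \ref{sec2} contains the notation and the statements. Section \ref{sec3} deals with the function spaces and with convex kernels. In Section \ref{sec4} we prove the transference theorem and the estimates at unit scale. The level set argument occupies Section \ref{sec5}, and the main theorem is proved in Section \ref{sec6}. The Appendix compares the oscillation conditions and gives the counterexamples.

\section{Notation and main results}\label{sec2}

Let $\beta\ge0$, and let $k:(0,\infty)\to[0,\infty)$ be nonincreasing, right continuous, and integrable near $0$, with $(\beta,k)\ne(0,0)$. With $\mu=-dk$, set
$$
\phi(z)=\beta z+z\int_0^\infty e^{-zt}k(t)\,dt=k(\infty)+\beta z+\int_0^\infty(1-e^{-zs})\,\mu(ds).
$$
These symbols are the nonzero Bernstein functions \cite[Chapter 3]{SSV}, and we denote their class by $\fB$. On $[0,\infty)$ they are nondecreasing, concave, and subadditive. We write $\phi\in\fB_c$ if $k$ is convex, that is, if $\mu(ds)=m(s)\,ds$ with $m$ nonincreasing. Both classes are preserved when $\phi(z)$ is replaced with $\lambda+c_1\phi(c_2z+\sigma)$, where $c_1,c_2>0$ and $\lambda,\sigma\ge0$.

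For $p,q\in(1,\infty)$ and $w(t,x)=w_1(t)w_2(x)$, put
$$
\|f\|_{L_{p,q,w}(\bR^d_T)}=\bigg(\int_0^T\Big(\int_{\bR^d}|f|^pw_2\,dx\Big)^{q/p}w_1\,dt\bigg)^{1/q}.
$$
We write $[w]_{p,q}\le K$ if the Muckenhoupt constants $[w_1]_{A_q(\bR)}$ and $[w_2]_{A_p(\bR^d)}$ are at most $K$. The solution space $\bH^{\phi,2}_{p,q,w,0}(\bR^d_T)$ is defined in Section \ref{sec3}. The indices $q$ and $w$ are dropped when $q=p$ and $w=1$. We abbreviate $\|\cdot\|_{L_p(\bR^d)}$ to $\|\cdot\|_p$.

All coefficients are Borel functions on $\bR^{d+1}$. The matrix $a=(a^{ij})$ is symmetric, which is no loss of generality, and for a fixed $\delta\in(0,1)$,
\begin{equation}\label{eq:ell}
\delta|\xi|^2\le a^{ij}\xi_i\xi_j\le\delta^{-1}|\xi|^2,\quad\xi\in\bR^d.
\end{equation}
We also assume that $|b^i|,|c|\le\delta^{-1}$. For $\tau\in[0,1]$ we set $a_\tau=\tau a+(1-\tau)I$.

\begin{definition}
Let $a$ satisfy \eqref{eq:ell}.

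(i) We call $a$ \emph{$(p,C)$-admissible} if
$$
\|D^2v\|_{L_p(\bR^d_T)}\le C\|-v_t+a_\tau^{ij}(\theta(t),x)D_{ij}v\|_{L_p(\bR^d_T)}
$$
for all $T\in(0,\infty)$, $\tau\in[0,1]$, nondecreasing $\theta:(0,T)\to\bR$, and $v\in W^{1,2}_p(\bR^d_T)$ with $v(0,\cdot)=0$.

(ii) We call $a$ a \emph{model matrix} if, in some orthonormal coordinates in $\bR^d$, all its entries depend only on $(t,x_1)$, and $a^{11}$ depends only on $t$ or only on $x_1$.
\end{definition}

Every model matrix, in particular every $a=a(t)$, is $(p,C)$-admissible for each $p\in(1,\infty)$, with $C=C(d,\delta,p)$. Indeed, by \cite{Do12}, for model matrices, large $\lambda$, and $v\in W^{1,2}_p((-\infty,T)\times\bR^d)$, one has $\|D^2v\|\le C\|-v_t+a^{ij}D_{ij}v-\lambda v\|$ in $L_p((-\infty,T)\times\bR^d)$. Parabolic dilations allow us to let $\lambda\to0$, and $a_\tau(\theta(t),x)$ is again a model matrix. This is the only estimate for equations with rough coefficients that we take from the literature.

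Our first theorem transfers the classical estimate to every kernel.

\begin{theorem}\label{thm:transfer}
Let $\phi\in\fB$, $T\in(0,\infty)$, $p\in(1,\infty)$, and let $a$ be $(p,C)$-admissible. For each $f\in L_p(\bR^d_T)$, the equation $-\partial_t^\phi u+a^{ij}D_{ij}u=f$ has exactly one solution $u\in\bH^{\phi,2}_{p,0}(\bR^d_T)$. With the same constant $C$,
\begin{equation}\label{eq:transfer}
\|D^2u\|_{L_p(\bR^d_T)}\le C\|f\|_{L_p(\bR^d_T)}.
\end{equation}
\end{theorem}

For general coefficients we assume that
\begin{equation}\label{eq:phi}
\phi\in\fB_c,\quad\phi(0)=0,\quad\phi(\infty)=\infty.
\end{equation}
The second condition says that $k(\infty)=0$; a constant part of $k$ can be moved into $\lambda$. The third says that $\beta>0$ or $k$ is unbounded. Under \eqref{eq:phi}, $\phi$ is an increasing bijection of $(0,\infty)$. Define
$$
h(r)=\frac1{\phi^{-1}(r^{-2})},\quad Q_r(t,x)=(t-h(r),t)\times B_r(x),\quad P_r(x)=\frac r{(r+|x|)^{d+1}}.
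$$
For the Caputo derivative, $h(r)=r^{2/\alpha}$. Cylinders adapted to the kernel also appear in the H\"older theory of distributed order equations \cite{KRZ}.

\begin{assumption}[$\gamma_0$]\label{ass}
For some $R_0\in(0,1]$ the following holds. Whenever $r\in(0,R_0]$ and $(t_0,x_0)\in\bR^{d+1}$, there is a model matrix $\bar a$ such that
$$
\fint_{t_0-h(r)}^{t_0}\int_{\bR^d}|a(t,x)-\bar a(t,x)|\,P_r(x-x_0)\,dx\,dt\le\gamma_0.
$$
\end{assumption}

The customary conditions on cylinders imply this assumption, as the next proposition shows. Its proof is in the Appendix.

\begin{proposition}\label{prop:osc}
Let $\gamma_0\in(0,1)$ and $R_1\in(0,1]$. Suppose that for each $Q=Q_r(t_0,x_0)$ with $r\le R_1$ there are orthonormal coordinates and functions $\tilde a^{ij}(t,x_1)$, with $\tilde a^{11}$ depending only on $t$ or only on $x_1$, such that in these coordinates
$$
\max_{i,j}\fint_Q|a^{ij}-\tilde a^{ij}|\,dx\,dt\le\gamma_1.
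$$
Then Assumption \ref{ass} $(\gamma_0)$ holds, with $\delta/2$ in place of $\delta$ and with $R_0/R_1$ depending only on $d$, $\delta$, and $\gamma_0$, in each of the following cases.
\begin{enumerate}
\item[(a)] The coordinates and the alternative for $\tilde a^{11}$ are the same for all $Q$, and $\gamma_1=\gamma_1(d,\delta,\gamma_0)$ is small.
\item[(b)] $h(2r)\le K_1h(r)$ for $r\le R_1$, and $\gamma_1=\gamma_1(d,\delta,\gamma_0,K_1)$ is small.
\end{enumerate}
\end{proposition}

Here is the main theorem.

\begin{theorem}\label{thm:main}
Let $p,q\in(1,\infty)$ and $K\ge1$. There are constants $\gamma_0\in(0,1)$ and $N_0,N\ge1$, depending only on $d$, $\delta$, $p$, $q$, and $K$, with the following property. Let $\phi$ satisfy \eqref{eq:phi}, let $T\in(0,\infty)$, $\lambda\ge0$, $[w]_{p,q}\le K$, and let Assumption \ref{ass} $(\gamma_0)$ hold. Then for each $f\in L_{p,q,w}(\bR^d_T)$, equation \eqref{eq:main} has exactly one solution $u\in\bH^{\phi,2}_{p,q,w,0}(\bR^d_T)$. For every $\sigma\ge0$ such that $\Lambda:=\lambda+\phi(\sigma)\ge N_0R_0^{-2}$,
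\begin{equation}\label{eq:est}
\big\|e^{-\sigma t}\big(|\partial_t^\phi u|+|D^2u|+\sqrt\Lambda|Du|+\Lambda|u|\big)\big\|_{L_{p,q,w}(\bR^d_T)}\le N\|e^{-\sigma t}f\|_{L_{p,q,w}(\bR^d_T)}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:compare}
If $\lambda\ge N_0R_0^{-2}$, one can take $\sigma=0$. If $\lambda=0$, then \eqref{eq:est} gives
$$
\|u\|_{\bH^{\phi,2}_{p,q,w,0}(\bR^d_T)}\le N\exp\big(T\phi^{-1}(N_0R_0^{-2})\big)\|f\|_{L_{p,q,w}(\bR^d_T)}.
$$
By Proposition \ref{prop:osc} (a), the theorem of \cite{DK19} therefore holds for every $\phi$ satisfying \eqref{eq:phi}, with a bound on the oscillations that is independent of $\phi$. For $\phi(z)=z^\alpha$, case (b) applies with $K_1=4^{1/\alpha}$. It contains the non-divergence form theorem of \cite{DK23}, in which the direction $x_1$ is fixed. Remark \ref{rem:convex} shows that $\fB_c$ cannot be replaced with $\fB$ in Theorem \ref{thm:main}.
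\end{remark}

Finally, for $\alpha\in(1,2)$ let $\partial_t^\alpha u=\Gamma(2-\alpha)^{-1}\int_0^t(t-s)^{1-\alpha}u_{tt}(s,x)\,ds$.

\begin{theorem}\label{thm:wave}
For each $\alpha\in(1,2)$ there are $\delta>0$ and a measurable function $a:(0,1)\to[\delta,\delta^{-1}]$ such that, for any $p\in(1,\infty)$ and $N>0$, the inequality
\begin{equation}\label{eq:wave}
\|D^2u\|_{L_p(\bR^d_1)}\le N\|-\partial_t^\alpha u+a(t)\Delta u\|_{L_p(\bR^d_1)}+N\|u\|_{L_p(\bR^d_1)}
\end{equation}
fails for some $u\in C_0^\infty((0,\infty)\times\bR^d)$.
\end{theorem}

\section{Function spaces}\label{sec3}

Functions on $(0,T)$ are extended by zero for $t\le0$, and $*$ denotes convolution in time. Let $\phi\in\fB$. Let $u$ and $g$ be integrable functions on $(-\infty,T)$, with values in a Banach space, that vanish for large negative $t$. We write $\partial_t^\phi u=g$ if
\begin{equation}\label{eq:def}
\beta u(t)+(k*u)(t)=\int_{-\infty}^tg(s)\,ds\quad\text{for a.e. }t<T.
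\end{equation}
For smooth $u$ this gives
\begin{equation}\label{eq:marchaud}
\partial_t^\phi u(t)=\phi(0)u(t)+\beta u'(t)+\int_0^\infty\big(u(t)-u(t-s)\big)\,\mu(ds).
\end{equation}
By H\"older's inequality, $L_{p,q,w}(\bR^d_T)\subset L_1((0,T);L_p(w_2\,dx))$. The space $\bH^{\phi,2}_{p,q,w,0}(\bR^d_T)$ consists of the functions $u$ for which $u$, $Du$, $D^2u$, and $\partial_t^\phi u$ belong to $L_{p,q,w}(\bR^d_T)$. It is a Banach space with the sum of the four norms. The zero initial condition is contained in \eqref{eq:def}. For $\phi(z)=z^\alpha$ this is the space used in \cite{DK19,DK23}.

There is a subordinator $S$ with $\bE e^{-zS_\rho}=e^{-\rho\phi(z)}$ for $z>0$ and $\rho\ge0$; see \cite[Chapter 5]{SSV}. It is a nondecreasing, right continuous L\'evy process with $S_0=0$, which is sent to $+\infty$ at the rate $\phi(0)$. Its potential measure
$$
U(A)=\bE\int_0^\infty1_A(S_\rho)\,d\rho,\quad A\subset[0,\infty),
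$$
has the Laplace transform $1/\phi$. Consequently,
\begin{equation}\label{eq:sonine}
(\beta\delta_0+k)*U=1_{(0,\infty)}\,dt,
\end{equation}
where $\delta_0$ is the Dirac mass at $0$. Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\bP(S_\rho\le T)\le e^{T-\rho\phi(1)},\qquad U([0,T])\le e^T/\phi(1).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $\phi\in\fB$.

(i) We have $\partial_t^\phi u=g$ if and only if $u=U*g$.

(ii) Restrictions of functions in $C_0^\infty((0,\infty)\times\bR^d)$ are dense in $\bH^{\phi,2}_{p,q,w,0}(\bR^d_T)$.

(iii) Let $\eta=\eta(t)$ be smooth, with $\eta$ and $\eta'$ bounded. If $\partial_t^\phi u=g$, then $\partial_t^\phi(\eta u)=\eta g+\cC_\eta u$, where
$$
\cC_\eta u(t)=\beta\eta'(t)u(t)+\int_0^\infty\big(\eta(t)-\eta(t-s)\big)u(t-s)\,\mu(ds).
$$
\end{lemma}

\begin{proof}
For (i), convolve \eqref{eq:def} with $U$, or $u=U*g$ with $\beta\delta_0+k$, and use \eqref{eq:sonine}. For (ii), cut off and mollify in $x$, and then mollify in $t$ with a kernel in $C_0^\infty((0,\infty))$. These operations commute with $U*$ on $(-\infty,T)$. The mollifications converge in $L_{p,q,w}$ because they are dominated by maximal functions. For smooth $u$, (iii) follows from \eqref{eq:marchaud}. The general case follows by the same mollification in $t$, since $\int\min(s,1)\,\mu(ds)<\infty$ and hence $\cC_\eta$ is bounded in $L_1$.
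\end{proof}

Part (i) of the next lemma is the $1$-regularity of convex kernels; compare \cite[Section 3]{Pr93}. We prove it in order to exhibit an absolute constant.

\begin{lemma}\label{lem:convex}
Let $\phi\in\fB_c$ and $\pi=\beta\delta_0+s\,m(s)\,ds$.

(i) $|z\phi'(z)|\le N|\phi(z)|$ if $\operatorname{Re}z\ge0$ and $z\ne0$, where $N$ is an absolute constant.

(ii) The measure $U*\pi$ has a density $\psi$, and $\|\psi\|_{L_2(0,1)}$ is bounded by an absolute constant.

(iii) If $\phi(0)>0$, $p\in(1,\infty)$, and $[w_1]_{A_p(\bR)}\le K$, then
$$
\phi(0)\|U*g\|_{L_p(w_1dt)}\le N(p,K)\|g\|_{L_p(w_1dt)}.
$$
\end{lemma}

\begin{proof}
(i) By symmetry we may take $z$ in the closed first quadrant. Write $m(s)=m_1((s,\infty))$ a.e. with a measure $m_1\ge0$. Then
\begin{equation}\label{eq:mix}
\phi(z)=\phi(0)+\beta z+\int_0^\infty yB(yz)\,m_1(dy),
\end{equation}
where
$$
B(z)=\int_0^1(1-e^{-zs})\,ds=1-\frac{1-e^{-z}}z.
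$$
We have $\operatorname{Re}B(z)>0$ for $z\ne0$. Also $\operatorname{Im}B(z)\ge0$, since it is the sine transform of a nonnegative nonincreasing function. Moreover, $B(z)\sim z/2$ at $0$ and $B(z)\to1$ at infinity. Hence
$$
|zB'(z)|\le2\min(|z|,1)\le N|B(z)|.
$$
All the terms in \eqref{eq:mix} lie in the first quadrant, so
$$
|z\phi'(z)|\le\beta|z|+N\int_0^\infty y|B(yz)|\,m_1(dy)\le N\big(\operatorname{Re}\phi(z)+\operatorname{Im}\phi(z)\big)\le N|\phi(z)|.
$$

(ii) The Laplace transform of $\pi$ is $\phi'$. Thus $e^{-t}(U*\pi)$ is a finite measure with the Fourier transform $(\phi'/\phi)(1+i\xi)$, which is bounded by $N/|1+i\xi|$. Now apply Plancherel's theorem.

(iii) The probability measure $\phi(0)U$ has the Fourier transform $M(\xi)=\phi(0)/\phi(i\xi)$. We have $|M|\le1$ and, by (i), $|\xi M'(\xi)|\le N$. Such multipliers are bounded in $L_p(w_1dt)$ by the weighted Marcinkiewicz theorem \cite{Ku80}.
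\end{proof}

\section{Auxiliary results}\label{sec4}

We first prove Theorem \ref{thm:transfer} in a form that is pointwise in time.

\begin{proposition}\label{prop:transfer}
Theorem \ref{thm:transfer} holds, and the solution satisfies
\begin{equation}\label{eq:pointwise}
U*\|D^2u\|_p^p\le C^p\,U*\|f\|_p^p\quad\text{a.e. in }(0,T).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $f\in C_0^\infty(\bR^d_T)$. In Steps 1 and 2 the constants $N$ may depend on $f$. We realize $S$ on the space of its paths that tend to infinity, with the natural filtration $\cF_\rho$. For $t\le T$ put $\zeta_t=\inf\{\rho\ge0:S_\rho\ge t\}$. By \eqref{eq:cheb}, all moments of $\zeta_T$ are finite. For each $t\le T$ and each path, consider the backward equation
\begin{equation}\label{eq:path}
\partial_\rho v+A^t(\rho)v=f(t-S_\rho,x),\quad\rho>0,\qquad A^t(\rho)=a^{ij}\big((t-S_\rho)^+,x\big)D_{ij}.
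\end{equation}
Its right-hand side vanishes for $\rho\ge\zeta_t$. Reverse the direction of $\rho$ and use admissibility and the method of continuity. We obtain a unique solution $v=v^t\in W^{1,2}_p((0,\infty)\times\bR^d)$ that vanishes for large $\rho$. It vanishes for $\rho\ge\zeta_t$, and
\begin{equation}\label{eq:pathest}
\int_0^\infty\|D^2v^t(\rho)\|_p^p\,d\rho\le C^p\int_0^\infty\|f(t-S_\rho)\|_p^p\,d\rho\le N\zeta_t.
\end{equation}
By the equation and H\"older's inequality,
\begin{equation}\label{eq:pathsup}
\sup_\rho\|v^t(\rho)\|_p\le\int_0^\infty\|\partial_\rho v^t(\rho)\|_p\,d\rho\le N\zeta_t.
\end{equation}

The solution is a measurable function of $t$ and the path. Indeed, on the set $\{\zeta_t\le n\}$ it solves \eqref{eq:path} on $(0,n)$ with $v(n)=0$. By the a priori estimate and dominated convergence, this solution depends continuously on the coefficients in $L_{1,\mathrm{loc}}$ and on the right-hand side in $L_p$. These data depend measurably on $t$ and the path. Therefore
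$$
u(t):=\bE\,v^t(0)
$$
is a bounded Borel function with values in $L_p(\bR^d)$, which vanishes for $t\le0$.

\emph{Step 2.} Fix $\rho\ge0$. If $S_\rho<\infty$, then by uniqueness $v^t(\rho)$ equals $v^{t-S_\rho}(0)$ computed for the shifted path $S_{\rho+\cdot}-S_\rho$. If $S_\rho=\infty$, then $v^t(\rho)=0$. The Markov property gives
\begin{equation}\label{eq:markov}
\bE\big[v^t(\rho)\,\big|\,\cF_\rho\big]=u(t-S_\rho).
\end{equation}
For fixed $t$ and almost every $\rho$, \eqref{eq:pathest} and \eqref{eq:pathsup} show that $v^t(\rho)$ is a $p$-integrable random element of $W^2_p(\bR^d)$. For such $\rho$, \eqref{eq:markov} holds in $W^2_p(\bR^d)$. Set $\|D^2u(s)\|_p=\infty$ if $u(s)\notin W^2_p(\bR^d)$. By Jensen's inequality and \eqref{eq:pathest}, for every $t\le T$,
\begin{align*}
(U*\|D^2u\|_p^p)(t)&=\int_0^\infty\bE\|D^2u(t-S_\rho)\|_p^p\,d\rho\\
&\le\bE\int_0^\infty\|D^2v^t(\rho)\|_p^p\,d\rho\le C^p(U*\|f\|_p^p)(t).
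\end{align*}
This is \eqref{eq:pointwise}. Convolving it with $\beta\delta_0+k$ and using \eqref{eq:sonine}, we get \eqref{eq:transfer}.

Next, take expectations in
$$
v^t(0)=\int_0^\infty\big(A^t(\rho)v^t(\rho)-f(t-S_\rho)\big)\,d\rho,
$$
which is legitimate by \eqref{eq:pathsup}. The coefficients of $A^t(\rho)$ are $\cF_\rho$-measurable, so \eqref{eq:markov} yields $u=U*(a^{ij}D_{ij}u-f)$. By Lemma \ref{lem:basic} (i), $u$ belongs to $\bH^{\phi,2}_{p,0}(\bR^d_T)$ and solves the equation.

\emph{Step 3.} The linear map $f\mapsto u$ extends by continuity to $L_p(\bR^d_T)$. Inequality \eqref{eq:pointwise} persists because both of its sides converge in $L_1(0,T)$. Each $a_\tau$ is $(p,C)$-admissible. Hence the operators
$$
L_\tau=-\partial_t^\phi+a_\tau^{ij}D_{ij}:\ \bH^{\phi,2}_{p,0}(\bR^d_T)\to L_p(\bR^d_T)
$$
have right inverses whose norms are bounded by a number $M$ independent of $\tau$. For $\tau=0$ the right inverse is
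\begin{equation}\label{eq:G0}
\cG_0f(t)=-\bE\int_0^\infty e^{\rho\Delta}f(t-S_\rho)\,d\rho.
\end{equation}
This is a convolution in $(t,x)$ with a measure that is finite on $[0,T]\times\bR^d$. It commutes with $L_0$, so $L_0$ is bijective. Whenever $L_\tau$ is bijective, we have $\|L_\tau^{-1}\|\le M$. A Neumann series then inverts $L_{\tau'}$ for $|\tau'-\tau|$ below a fixed positive number. In finitely many steps we find that $L_1$ is bijective.
\end{proof}

For the rest of this section we work at unit scale. Fix $1<p_0<\bar p<\infty$ and an integer $n\ge1$, and set
\begin{equation}\label{eq:exponents}
\kappa=\frac{d+2}{d+1},\qquad p_j=\kappa^jp_0\quad(0\le j\le n),\qquad\nu=\frac1{p_0}-\frac1{\bar p}.
\end{equation}
The constants $N$ depend only on $d$, $\delta$, $p_0$, $\bar p$, and $n$. Let $\Phi\in\fB_c$ satisfy $1\le\Phi(1)\le4$, and let $\beta$, $m$, $U$, and $\pi$ now correspond to $\Phi$. From \eqref{eq:cheb}, the inequality $1-e^{-s}\ge\min(s,1)/2$, and the monotonicity of $m$, we get
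\begin{equation}\label{eq:masses}
U([0,1])\le e,\qquad\pi([0,1])+m(1/8)+\int_{1/8}^\infty m\,ds\le N\varepsilon_\Phi,
\end{equation}
where $\varepsilon_\Phi:=\Phi(1)-\Phi(0)\le4$.

Let $\bar a$ be a model matrix, $\bar L=-\partial_t^\Phi+\bar a^{ij}D_{ij}$, and $J=(0,1)$. With $\omega(x)=\exp(-c_0\sqrt{1+|x|^2})$, put
\begin{gather*}
|v(t)|_p=\|\omega v(t)\|_p,\qquad\|v\|_{p,\omega}=\|\omega v\|_{L_p(J\times\bR^d)},\\
\Tail_p(v)=\int_{-\infty}^0|v(t)|_p\,m(1/8-t)\,dt.
\end{gather*}
An operator is called \emph{causal} if, for each $T$, its output on $\{t<T\}$ is determined by its input on $\{t<T\}$.

\begin{lemma}\label{lem:G}
There is $c_0=c_0(d,\delta,p_0,n)\in(0,1)$ such that the following holds for $p\in\{p_0,\dots,p_n\}$. If $\|F\|_{p,\omega}<\infty$, there is a unique $v=\cG F$ such that $\omega v\in\bH^{\Phi,2}_{p,0}(J\times\bR^d)$ and $\bar Lv=F$ in $J\times\bR^d$. The operator $\cG$ is causal and does not depend on $p$. Moreover,
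\begin{align}
\big\||v|+|Dv|+|D^2v|\big\|_{p,\omega}&\le N\|F\|_{p,\omega},\label{eq:G1}\\
\big\||v|_p^p\big\|_{L_2(J)}&\le N\big\|U*(1_J|F|_p^p)\big\|_{L_2(J)}.\label{eq:G2}
\end{align}
\end{lemma}

\begin{proof}
In terms of $V=\omega v$, the equation reads $\bar LV=\omega F+ZV$. Here $Z$ is a first-order operator in $x$ with coefficients bounded by $Nc_0$, so that
$$
\|ZV(t)\|_p\le Nc_0\big(\|V(t)\|_p+\|D^2V(t)\|_p\big).
$$
In this proof $N$ does not depend on $c_0$. By Theorem \ref{thm:transfer}, Lemma \ref{lem:basic} (i), and \eqref{eq:masses}, the norm of $\bar L^{-1}:L_p\to\bH^{\Phi,2}_{p,0}$ is at most $N$. For small $c_0$, a Neumann series gives the unique solvability and \eqref{eq:G1}. For all the exponents in question, $(\bar L-Z)^{-1}$ is obtained from the causal convolution \eqref{eq:G0} by the same finite sequence of Neumann series. Thus $\cG$ is causal and independent of $p$.

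Put $y=\|V\|_p^p$, $y_2=\|D^2V\|_p^p$, and $y_0=1_J|F|_p^p$. By \eqref{eq:pointwise},
$$
U*y_2\le NU*(y_0+c_0^py+c_0^py_2)\quad\text{a.e. in }J.
$$
For small $c_0$ we can absorb the last term, which is finite a.e. The formula $V=U*(\bar a^{ij}D_{ij}V-\omega F-ZV)$ and Jensen's inequality then give
$$
y\le NU*(y_2+y_0+c_0^py)\le NU*y_0+Nc_0^p\,U*y\quad\text{a.e. in }J.
$$
Take $c_0$ so small that $Nc_0^pe\le1/2$, and iterate this inequality. The remainder tends to zero in $L_1(J)$, and we obtain \eqref{eq:G2}.
\end{proof}

We extend $\cG F$ by zero for $t\le0$. If $F$ is affine in $x$, then $\cG F=-U*(1_JF)$ by uniqueness. In that case
\begin{equation}\label{eq:affine}
D^2\cG F=0.
\end{equation}

Fix smooth functions $\eta_1,\eta_2:\bR\to[0,1]$ such that
$$
\eta_1=0\text{ for }t\le\tfrac18,\quad\eta_1=1\text{ for }t\ge\tfrac14,\quad\eta_2=0\text{ for }t\le\tfrac38,\quad\eta_2=1\text{ for }t\ge\tfrac12.
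$$
Let $\cC_i=\cC_{\eta_i}$ be the commutators of Lemma \ref{lem:basic} for the symbol $\Phi$. The functions $\cC_iv$ vanish for $t\le1/8$. Since $m$ is nonincreasing,
\begin{equation}\label{eq:comm}
|\cC_iv(t)|_p\le N\big(\pi*(1_J|v|_p)\big)(t)+\Tail_p(v),\quad t\in J.
\end{equation}
The next lemma takes the place of the parabolic Sobolev embedding.

\begin{lemma}\label{lem:S}
Let $p\in\{p_0,\dots,p_{n-1}\}$. For a function $v$ on $(-\infty,1)\times\bR^d$ with
$$
[v]_p:=\|v\|_{p,\omega}+\int_J|v(t)|_{\kappa p}\,dt+\Tail_p(v)+\Tail_{\kappa p}(v)<\infty,
$$
set
$$
\cS v=-D^2\cG\cC_2\big((1-\eta_1)v-\cG\cC_1v\big).
$$
Then $\|\cS v\|_{\kappa p,\omega}\le N[v]_p$. Suppose in addition that $v$ vanishes for large negative $t$, that $\omega v$, $D^2(\omega v)$, and $\partial_t^\Phi(\omega v)$ are in $L_p$, and that $\bar Lv=0$ in $J\times\bR^d$. Then $D^2v=\cS v$ in $(1/2,1)\times\bR^d$.
\end{lemma}

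\begin{proof}
By \eqref{eq:comm}, \eqref{eq:masses}, and Jensen's inequality,
$$
|\cC_1v|_p^p\le N\pi*(1_J|v|_p^p)+N\Tail_p(v)^p\quad\text{in }J.
$$
Hence $\|\cC_1v\|_{p,\omega}\le N[v]_p$. By Lemma \ref{lem:convex} (ii) and Young's inequality,
$$
\big\|U*|\cC_1v|_p^p\big\|_{L_2(J)}\le N\|\psi\|_{L_2(0,1)}\|v\|_{p,\omega}^p+N\Tail_p(v)^p\le N[v]_p^p.
$$
Let $v_1=-\cG\cC_1v$ and $V=\omega v_1$. Lemma \ref{lem:G} gives
$$
\|V\|_{L_p(J;W^1_p)}+\|V\|_{L_{2p}(J;L_p)}\le N[v]_p.
$$
By the Gagliardo--Nirenberg inequality,
$$
\|V(t)\|_{\kappa p}\le N\|V(t)\|_{W^1_p}^\theta\|V(t)\|_p^{1-\theta},\qquad\theta=\frac dp-\frac d{\kappa p}=\frac d{p(d+2)}.
$$
Since
$$
\frac\theta p+\frac{1-\theta}{2p}\le\frac1{2p}\Big(1+\frac d{d+2}\Big)=\frac1{\kappa p},
$$
H\"older's inequality in $t$ yields $\|v_1\|_{\kappa p,\omega}\le N[v]_p$. The function $v_1$ has no tail, so \eqref{eq:comm} gives $\|\cC_2v_1\|_{\kappa p,\omega}\le N[v]_p$.

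The supports of $1-\eta_1$ and $\eta_2$ are at distance at least $1/8$. Therefore
$$
\cC_2\big((1-\eta_1)v\big)(t)=\eta_2(t)\int_{-\infty}^{1/4}(1-\eta_1(s))v(s)\,m(t-s)\,ds.
$$
For each $t\in J$, the norm $|\cdot|_{\kappa p}$ of this function is at most
$$
m(1/8)\int_J|v(s)|_{\kappa p}\,ds+\Tail_{\kappa p}(v)\le N[v]_p.
$$
The bound for $\cS v$ now follows from \eqref{eq:G1} with the exponent $\kappa p$.

Under the additional hypotheses, Lemma \ref{lem:basic} (iii) gives $\bar L(\eta_iv)=-\cC_iv$ in $J\times\bR^d$. By uniqueness, $\eta_iv=-\cG\cC_iv$ for $i=1,2$. Hence $\cS v=-D^2\cG\cC_2v=\eta_2D^2v$.
\end{proof}

Let $Q=(1/2,1]\times[0,1)^d$. Its translates by $\frac12\bZ\times\bZ^d$ partition $\bR^{d+1}$, and we call them cells. Let $E_pg$ be the function that equals $(\fint_{Q'}|g|^p)^{1/p}$ on each cell $Q'$. Let $\cM$ be the strong maximal operator, in which the averages are taken over all products of an interval in $t$ and a cube in $x$ with sides parallel to the axes. Put
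$$
\langle g\rangle_p=\inf_Q\cM(E_pg).
$$
For $R,H\ge1$, summation over the cells that meet the domain of integration gives
\begin{equation}\label{eq:cells}
\|g\|_{L_p(J\times B_R)}\le NR^d\langle g\rangle_p,\qquad\int_{1-H}^1\|g(t)\|_{L_p(B_R)}\,dt\le NHR^d\langle g\rangle_p.
\end{equation}
On $(-\infty,0)$, the function $m(1/8-t)$ is a superposition of indicators of intervals ending at $0$. Hence, by \eqref{eq:masses},
\begin{equation}\label{eq:cells2}
\int_{-\infty}^0\|g(t)\|_{L_p(B_R)}\,m(1/8-t)\,dt\le N\varepsilon_\Phi R^d\langle g\rangle_p.
\end{equation}
Summing over $R=1,2,\dots$ and using the exponential decay of $\omega$, we get
\begin{equation}\label{eq:cells3}
\|g\|_{p,\omega}\le\|\omega^{1/2}g\|_{L_p(J\times\bR^d)}\le N\langle g\rangle_p,\qquad\Tail_p(g)\le N\varepsilon_\Phi\langle g\rangle_p.
\end{equation}

\begin{proposition}\label{prop:unit}
Let $a$ satisfy \eqref{eq:ell}, and let $\int_J\int_{\bR^d}|a-\bar a|P_1\,dx\,dt\le\bar\gamma$. There are causal linear operators $\cR$, $\cE$, and $\cT$ such that
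\begin{gather*}
\|\cR f\|_{L_{p_0}(Q)}\le N\langle f\rangle_{p_0},\qquad\|\cE g\|_{L_{p_0}(Q)}\le N\bar\gamma^\nu\langle g\rangle_{\bar p},\\
\|\cT g\|_{L_{p_{j+1}}(Q)}\le N\langle g\rangle_{p_j},\quad0\le j<n,
\end{gather*}
for all scalar functions $f$ and matrix functions $g$ for which the right-hand sides are finite, and the following holds. If $u\in C_0^\infty(\bR^{d+1})$ and $f=-\partial_t^\Phi u+a^{ij}D_{ij}u$, then
\begin{equation}\label{eq:identity}
D^2u=\cR f+\cE D^2u+\cT D^2u\quad\text{in }Q.
\end{equation}
Moreover, for any $T\in\bR$, with $1_T$ denoting the indicator of $\{t<T\}$,
\begin{equation}\label{eq:top}
\|1_TD^2u\|_{L_{p_0}(Q)}\le N\big(\langle1_Tf\rangle_{p_0}+\bar\gamma^\nu\langle1_TD^2u\rangle_{\bar p}+\varepsilon_\Phi\langle1_Tu\rangle_{p_0}\big).
\end{equation}
\end{proposition}

\begin{proof}
At each time we subtract from $u$ its averaged Taylor polynomial, as in Sobolev's integral representation. Fix $\chi\in C_0^\infty(B_1)$ with unit integral, and define the following operators in the variable $x$:
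\begin{align*}
\Pi u(x)&=\int\big[\chi(y)-\operatorname{div}_y\big((x-y)\chi(y)\big)\big]u(y)\,dy,\\
\cP g(x)&=\int\chi(y)\int_0^1\tau\,(x-y)_i(x-y)_j\,g_{ij}\big(x+\tau(y-x)\big)\,d\tau\,dy.
\end{align*}
Taylor's formula gives $u=\Pi u+\cP D^2u$. The function $\Pi u$ is affine, and $|\Pi u(x)|\le N(1+|x|)\|u\|_{L_1(B_1)}$.

Let $R\ge1$ and $x\in B_R$. In $\cP g$ substitute $z=x+\tau(y-x)$ for $y$. On the support of the integrand we have $z\in B_R$ and $\tau\ge|x-z|/(2R)$. Thus
$$
|\cP g(x)|\le NR^d\int_{B_R}|x-z|^{2-d}|g(z)|\,dz.
$$
Let $p\in\{p_0,\dots,p_{n-1}\}$. Since $1/p-1/(\kappa p)<1/d$, Young's inequality gives
$$
\|\cP g\|_{L_p(B_R)}+\|\cP g\|_{L_{\kappa p}(B_R)}\le NR^{d+2}\|g\|_{L_p(B_R)}.
$$
We combine this with \eqref{eq:cells} and \eqref{eq:cells2} and sum over $R$ to get the first of the bounds
\begin{equation}\label{eq:three}
[\cP g]_p\le N\langle g\rangle_p,\qquad\|\Pi f\|_{p,\omega}\le N\langle f\rangle_p,\qquad[\cG F]_p\le N\|F\|_{p,\omega}.
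\end{equation}
The second follows from \eqref{eq:cells}. The third follows from \eqref{eq:G1} and the embedding $W^1_p\subset L_{\kappa p}$.

Writing $a:g=a^{ij}g_{ij}$, we define
\begin{align*}
\cR f&=D^2\cG f-\cS\cG(f-\Pi f),\\
\cE g&=D^2\cG\big((\bar a-a):g\big),\\
\cT g&=\cS\Big(\cP g-\cG\big((\bar a-a):g+\Pi(a:g)\big)\Big).
\end{align*}
These operators are causal. The bounds for $\cR$ and $\cT$ follow from Lemmas \ref{lem:G} and \ref{lem:S}, \eqref{eq:cells3}, and \eqref{eq:three}. The bound for $\cE$ follows from \eqref{eq:G1} and
\begin{equation}\label{eq:holder}
\|(\bar a-a):g\|_{p_0,\omega}\le\|\omega^{1/2}(\bar a-a)\|_{L_{1/\nu}(J\times\bR^d)}\|\omega^{1/2}g\|_{L_{\bar p}(J\times\bR^d)}\le N\bar\gamma^\nu\langle g\rangle_{\bar p},
\end{equation}
where we used $|\bar a-a|\le N$ and $\omega^{1/(2\nu)}\le NP_1$.

To verify \eqref{eq:identity}, put $g=D^2u$ and $F=\bar Lu=f+(\bar a-a):g$. Since $\Pi$ commutes with $\partial_t^\Phi$ and $D^2\Pi u=0$,
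$$
\bar L\cP g=\bar L(u-\Pi u)=F+\Pi\partial_t^\Phi u=F+\Pi(a:g-f).
$$
Therefore the function
$$
v=\cP g-\cG\big(F+\Pi(a:g-f)\big)
$$
satisfies $\bar Lv=0$ in $J\times\bR^d$, as well as the other hypotheses of Lemma \ref{lem:S}. By \eqref{eq:affine} and that lemma,
$$
D^2u=D^2\cG F+D^2v=D^2\cG F+\cS v\quad\text{in }Q,
$$
which is \eqref{eq:identity}.

Finally, $\eta_1u=\cG(\eta_1F-\cC_1u)$. By causality, this identity remains true for $t<T$ when $F$ and $u$ on its right-hand side are multiplied by $1_T$. By \eqref{eq:comm}, \eqref{eq:masses}, and \eqref{eq:cells3}, we have $\|\cC_1(1_Tu)\|_{p_0,\omega}\le N\varepsilon_\Phi\langle1_Tu\rangle_{p_0}$. Together with \eqref{eq:G1} and \eqref{eq:holder}, this proves \eqref{eq:top}.
\end{proof}

\section{Level set arguments}\label{sec5}

Let $\phi$ satisfy \eqref{eq:phi}, and keep the exponents \eqref{eq:exponents}. Let $\varepsilon\in(0,1)$ and $\lambda,\sigma\ge0$. We set $\Phi(z)=\lambda+\phi(z+\sigma)$ and assume that
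\begin{equation}\label{eq:Lambda}
\Lambda=\Phi(0)\ge\varepsilon^{-1}R_0^{-2}.
\end{equation}
Then $\Phi\in\fB_c$, and
\begin{equation}\label{eq:Phi}
\phi(z)\le\Phi(z)\le\Lambda+\phi(z),\qquad\Phi(z)\le\Phi(2z)\le2\Phi(z),\qquad z>0.
\end{equation}

The function $h$ need not be doubling, so we index the scales by their length in time. For $l=0,1,\dots$, put
$$
r_0=(\varepsilon\Lambda)^{-1/2},\qquad h_l=2^{-l}h(r_0),\qquad r_l=\phi(1/h_l)^{-1/2}.
$$
Thus $h(r_l)=h_l$ and $r_l\le r_0\le R_0$. Let $\varrho_l$ be the integer power of $2$ for which
$$
1\le\varrho_l^2\,\Phi(1/h_l)<4.
$$
By \eqref{eq:Phi} and the inequality $\varepsilon\Lambda\le\phi(1/h_l)$,
\begin{equation}\label{eq:scales}
\varrho_l/\varrho_{l+1}\in\{1,2\},\qquad(\varepsilon/2)^{1/2}r_l\le\varrho_l\le2r_l.
\end{equation}
In particular $\varrho_l\to0$, because $\phi$ is unbounded. Let $\cD_l$ be the partition of $\bR^{d+1}$ into the cells
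$$
\big(ih_l/2,(i+1)h_l/2\big]\times\varrho_l\big(y+[0,1)^d\big),\quad i\in\bZ,\ y\in\bZ^d.
$$
Each cell of $\cD_l$ is the union of at most $2^{d+1}$ cells of $\cD_{l+1}$, whatever $\phi$ is. We denote by $E_{l,p}$ the operator $E_p$ for the partition $\cD_l$, and we set
$$
\cN g=\cM^n\big((\cM|g|^{\bar p})^{1/\bar p}\big),
$$
where $\cM^n$ is the $n$-th iterate of $\cM$.

\begin{proposition}\label{prop:decomp}
Let Assumption \ref{ass} $(\gamma_0)$ and \eqref{eq:Lambda} hold. Let $T\in(0,\infty)$, $u\in C_0^\infty((0,\infty)\times\bR^d)$, $g=1_TD^2u$, and $f=1_T(-\partial_t^\Phi u+a^{ij}D_{ij}u)$. There is $N=N(d,\delta,p_0,\bar p,n)$ such that the functions
$$
A=N\big(\cN f+(\varepsilon^{-d/2}\gamma_0)^\nu\cN g+\varepsilon\Lambda\,\cN(1_Tu)\big),\qquad B=N\cN g
$$
have the following property. For each $l\ge0$ one can write $g=G_l+H_l$ so that, almost everywhere,
\begin{equation}\label{eq:decomp}
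E_{l,p_0}G_l\le A,\qquad E_{l,p_n}H_l\le B,\qquad E_{0,p_0}g\le A.
\end{equation}
\end{proposition}

\begin{proof}
Fix $l$ and a cell of $\cD_l$. A change of variables $t=t_1+h_lt'$, $x=x_0+\varrho_lx'$ maps it onto $Q$. In the new variables, $\varrho_l^{-2}u$ has the same Hessian and satisfies the equation with the same right-hand side and with the symbol $\Phi_l(z)=\varrho_l^2\Phi(z/h_l)$. This symbol belongs to $\fB_c$, and $1\le\Phi_l(1)<4$.

Take $\bar a$ from Assumption \ref{ass} for the radius $r_l$ and the point $(t_1+h_l,x_0)$. It remains a model matrix in the new variables. By \eqref{eq:scales}, $P_{\varrho_l}\le N\varepsilon^{-d/2}P_{r_l}$. Hence Proposition \ref{prop:unit} applies with $\bar\gamma=N\varepsilon^{-d/2}\gamma_0$.

Note that $E_{l,p_0}v\le E_{l,\bar p}v\le(\cM|v|^{\bar p})^{1/\bar p}$ and $|v|\le\cM v$ a.e. for any $v$. For $l=0$, \eqref{eq:Phi} gives
$$
\varrho_0^{-2}\varepsilon_{\Phi_0}=\Phi(1/h_0)-\Lambda\le\phi(1/h_0)=\varepsilon\Lambda.
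$$
Thus \eqref{eq:top} gives the last inequality in \eqref{eq:decomp}.

For any $l$, we return to the original variables, piece together the operators of Proposition \ref{prop:unit} over all the cells of $\cD_l$, and multiply them by $1_T$. This gives linear operators $\cR_l$, $\cE_l$, and $\cT_l$ on functions on $\bR^{d+1}$ such that
\begin{gather*}
E_{l,p_0}\cR_lv\le N\cM E_{l,p_0}v,\qquad E_{l,p_0}\cE_lv\le N\bar\gamma^\nu\cM E_{l,\bar p}v,\\
E_{l,p_j}\cT_lv\le E_{l,p_{j+1}}\cT_lv\le N\cM E_{l,p_j}v,\quad0\le j<n.
\end{gather*}
In particular, $\cT_l$ maps the space of matrix functions $v$ with bounded $E_{l,p_0}v$ into itself. The functions $f$ and $g$ are bounded. By \eqref{eq:identity} and causality, $g=\cR_lf+\cE_lg+\cT_lg$. Iteration gives $g=G_l+H_l$ with
$$
G_l=\sum_{j=0}^{n-1}\cT_l^j(\cR_lf+\cE_lg),\qquad H_l=\cT_l^ng.
$$
The first two inequalities in \eqref{eq:decomp} follow from the displayed bounds.
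\end{proof}

\begin{lemma}\label{lem:level}
Let $p\in(1,\infty)$, and let $w$ be a weight on $\bR^{d+1}$. Suppose that, for some $K_2,\vartheta>0$,
\begin{equation}\label{eq:Ainfty}
w(F)\le K_2\big(|F|/|Q'|\big)^\vartheta w(Q')
\end{equation}
for all $Q'\in\bigcup_l\cD_l$ and all measurable $F\subset Q'$. If $g=G_l+H_l$ and \eqref{eq:decomp} hold for every $l$, then for any $\gamma\in(0,1)$,
$$
\|g\|_{L_p(w)}\le N\gamma^{-1}\|A\|_{L_p(w)}+N\gamma^{\vartheta/p-1/p_n}\|B\|_{L_p(w)},
$$
where $N=N(d,p,K_2,\vartheta)$.
\end{lemma}

\begin{proof}
For $s>0$ set
$$
\cA(s)=\{|g|>s\},\qquad\cB(s)=\{\gamma^{-1}A+\gamma^{-1/p_n}B>s/4\}.
$$
Inclusions below are understood up to null sets. Call a cell $Q'$ dense if $|Q'\cap\cA(s)|>\gamma|Q'|$. Every dense cell lies in $\cB(s)$. Indeed, if $Q'\in\cD_l$ does not lie in $\cB(s)$, then
$$
\fint_{Q'}|G_l|\le\frac{\gamma s}4,\qquad\fint_{Q'}|H_l|^{p_n}\le\gamma\Big(\frac s4\Big)^{p_n}.
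$$
By Chebyshev's inequality, each of the sets $\{|G_l|>s/2\}$ and $\{|H_l|>s/2\}$ then fills at most the fraction $\gamma/2$ of $Q'$. So $Q'$ is not dense.

The partitions are nested and their diameters tend to zero. By the martingale convergence theorem, the maximal dense cells, which are disjoint, cover $\cA(s)$. Let $Q'$ be one of them. If $Q'\in\cD_0$, then $A\ge\fint_{Q'}|g|>\gamma s$ on $Q'$. Otherwise the parent of $Q'$ is not dense, so $|Q'\cap\cA(s)|\le2^{d+1}\gamma|Q'|$. By \eqref{eq:Ainfty}, $w(Q'\cap\cA(s))\le N\gamma^\vartheta w(Q')$ in this case. Summation gives
$$
w(\cA(s))\le w(\{A>\gamma s\})+N\gamma^\vartheta w(\cB(s)).
$$
It remains to multiply by $ps^{p-1}$ and integrate in $s$.
\end{proof}

\section{$L_p$-estimates}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Phi$ and $\Lambda$ be as in Section \ref{sec5}. In the first two steps, $u\in C_0^\infty((0,\infty)\times\bR^d)$ and $f=-\partial_t^\Phi u+a^{ij}D_{ij}u$, and we prove that
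\begin{equation}\label{eq:apriori}
\|D^2u\|+\Lambda\|u\|\le N\|f\|.
\end{equation}
Here $\|\cdot\|$ is the norm in $L_{p,q,w}(\bR^d_T)$.

\emph{Step 1.} Let $q=p$. By the reverse H\"older inequality for $w_1$ and $w_2$, \eqref{eq:Ainfty} holds on all products of an interval and a cube, with $K_2$ and $\vartheta$ depending only on $d$, $p$, and $K$. There is also $\bar p=\bar p(d,p,K)\in(1,p)$ such that the $A_{p/\bar p}$ constants of $w_1$ and $w_2$ are at most $N(d,p,K)$; see \cite[Chapter 7]{Gr14}. Set $p_0=(1+\bar p)/2$, and choose $n\ge1$ so that $p_n>p/\vartheta$.

The operator $\cM$ is dominated by the composition of the Hardy--Littlewood maximal operators in $t$ and in $x$. Hence $\cN$ is bounded in $L_p(w)$. Under \eqref{eq:Lambda}, Proposition \ref{prop:decomp} and Lemma \ref{lem:level} give
$$
\|D^2u\|\le N\gamma^{-1}\big(\|f\|+(\varepsilon^{-d/2}\gamma_0)^\nu\|D^2u\|+\varepsilon\Lambda\|u\|\big)+N\gamma^{\vartheta/p-1/p_n}\|D^2u\|.
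$$
By Lemma \ref{lem:basic} (i) and Lemma \ref{lem:convex} (iii), applied to $\Phi$ for each fixed $x$,
$$
\Lambda\|u\|\le N\|\partial_t^\Phi u\|\le N\|f\|+N\|D^2u\|.
$$
In both inequalities $N=N(d,\delta,p,K)$. Substitute the second into the first. The coefficient of $\|D^2u\|$ on the right becomes
$$
N\big(\gamma^{\vartheta/p-1/p_n}+\gamma^{-1}\varepsilon+\gamma^{-1}(\varepsilon^{-d/2}\gamma_0)^\nu\big).
$$
We make it less than $1/2$ by choosing first $\gamma$, then $\varepsilon$, and then $\gamma_0$. These choices depend only on $d$, $\delta$, $p$, and $K$. This proves \eqref{eq:apriori} for $\Lambda\ge\varepsilon^{-1}R_0^{-2}$.

\emph{Step 2.} For general $q$ we use Rubio de Francia's extrapolation theorem in the form given in \cite{DK18}. It provides $K'=K'(p,q,K)\ge K$ with the following property. If two functions on $\bR$ satisfy $\|F_1\|_{L_p(\tilde w)}\le N\|F_2\|_{L_p(\tilde w)}$ whenever $[\tilde w]_{A_p}\le K'$, then $\|F_1\|_{L_q(w_1)}\le4N\|F_2\|_{L_q(w_1)}$ whenever $[w_1]_{A_q}\le K$. We apply Step 1 with $K'$ in place of $K$, and take
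$$
F_1=1_{(0,T)}\big\||D^2u|+\Lambda|u|\big\|_{L_p(w_2dx)},\qquad F_2=1_{(0,T)}\|f\|_{L_p(w_2dx)}.
$$
This gives \eqref{eq:apriori} for $\Lambda\ge N_0R_0^{-2}$, with $\gamma_0$, $N_0$, and $N$ depending only on $d$, $\delta$, $p$, $q$, and $K$.

\emph{Step 3.} Let $M_x$ be the maximal operator in $x$. Comparing $Du$ with its mollification at the scale $\Lambda^{-1/2}$, we get $\sqrt\Lambda|Du|\le NM_x(D^2u)+N\Lambda M_xu$. So $\sqrt\Lambda\|Du\|$ can be added to the left-hand side of \eqref{eq:apriori}. Since $\Lambda\ge N_0$, the terms $b^iD_iu+cu$ can then be included in the operator after increasing $N_0$.

Now let $u\in C_0^\infty((0,\infty)\times\bR^d)$, and let $f$ be given by \eqref{eq:main}. By \eqref{eq:marchaud},
$$
\partial_t^\Phi(e^{-\sigma t}u)=e^{-\sigma t}(\partial_t^\phi u+\lambda u).
$$
We apply the estimate just proved to $e^{-\sigma t}u$, and bound $\partial_t^\phi u$ by using the equation and $\lambda\le\Lambda$. This gives \eqref{eq:est}. By Lemma \ref{lem:basic} (ii), it extends to all $u\in\bH^{\phi,2}_{p,q,w,0}(\bR^d_T)$. A suitable $\sigma$ exists for every $\lambda\ge0$ because $\phi$ is unbounded. In particular, solutions are unique.

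\emph{Step 4.} The matrix $a_\tau$ satisfies Assumption \ref{ass} $(\gamma_0)$ with the model matrices $\bar a_\tau$. Hence the a priori estimate holds uniformly in $\tau\in[0,1]$ for the coefficients $(a_\tau,\tau b,\tau c)$. By the method of continuity and density, it suffices to solve $-\partial_t^\phi u+\Delta u-\lambda u=f$ for $f\in C_0^\infty(\bR^d_T)$. A solution is given by \eqref{eq:G0} with the symbol $\phi+\lambda$. By \eqref{eq:cheb}, the measure defining this convolution, restricted to $[0,T]\times\bR^d$, has an exponential moment in $x$. Thus $u$, $Du$, and $D^2u$ decay exponentially in $x$, uniformly in $t\le T$, and by the equation so does $\partial_t^\phi u$. Since $w_2(B_R)$ grows at most polynomially in $R$, we have $u\in\bH^{\phi,2}_{p,q,w,0}(\bR^d_T)$.
\end{proof}

\appendix

\section{Oscillation conditions and counterexamples}

\begin{proof}[Proof of Proposition \ref{prop:osc}]
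We may take $\tilde a$ symmetric and Borel. Any such matrix with the stated dependence on the variables can be made elliptic as follows. First truncate $\tilde a^{11}$ to the interval $[\delta,\delta^{-1}]$. Then replace $\tilde a$ with $\tilde a^{11}I$ on the set of $(t,x_1)$ where \eqref{eq:ell} fails with $\delta/2$ in place of $\delta$. On that set $|a-\tilde a|\ge\delta/2$. The result is therefore a model matrix $\bar a$, with the constant $\delta/2$, such that
\begin{equation}\label{eq:fix}
|a-\bar a|\le N(d,\delta)\min(|a-\tilde a|,1).
\end{equation}

(a) Fix $r\le R_1$ and $t_0$. Let $x_0=0$, $I_0=(t_0-h(r),t_0)$, and $\ell=r/(3\sqrt d)$. For $y\in\bZ^d$ put $Z_y=I_0\times\ell(y+[0,1)^d)$. Fix an entry $(i,j)$, and let $a_y$ be its approximation for the cylinder $Q_r(t_0,\ell y)$. If $|z-z'|\le1$, then $Z_z\subset Q_r(t_0,\ell z')$. Hence
\begin{equation}\label{eq:chain}
\fint_{Z_z}|a^{ij}-a_z|+\fint_{Z_z}|a_z-a_{z'}|\le N(d)\gamma_1.
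\end{equation}
Call the directions $x_2,\dots,x_d$ free. For the entry $(1,1)$, call $x_1$ free as well if $\tilde a^{11}$ depends only on $t$. Let $\hat y$ be obtained from $y$ by setting its free coordinates to zero, and define $\hat a^{ij}=a_{\hat y}$ for $x\in\ell(y+[0,1)^d)$. This function depends only on the variables permitted for $\tilde a^{ij}$.

Join $y$ to $\hat y$ by at most $d|y|$ unit steps in free directions. For each step from $z$ to $z'$, the second average in \eqref{eq:chain} does not change when $Z_z$ is replaced with $Z_y$. Therefore $\fint_{Z_y}|a-\hat a|\le N(1+|y|)\gamma_1$. Let $\bar a$ be the model matrix obtained from $\hat a$. By \eqref{eq:fix},
$$
\fint_{I_0}\int_{\bR^d}|a-\bar a|P_r\,dx\,dt\le N\sum_{y\in\bZ^d}\frac{\min\big((1+|y|)\gamma_1,1\big)}{(1+|y|)^{d+1}}\le N(d,\delta)\sqrt{\gamma_1}.
$$
This proves (a) with $R_0=R_1$.

(b) Let $j\ge1$ be an integer and $r\le R_0:=2^{-j}R_1$. Let $\bar a$ be the model matrix obtained from the approximation for $Q_{2^jr}(t_0,x_0)$. Split the integral in Assumption \ref{ass} at $|x-x_0|=2^jr$. By \eqref{eq:fix}, it is at most $N(d,\delta)(2^{jd}K_1^j\gamma_1+2^{-j})$. Now choose $j$, and then $\gamma_1$.
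\end{proof}

\begin{remark}\label{rem:convex}
Theorem \ref{thm:main} is false with $\fB$ in place of $\fB_c$. Take $k=1_{(0,1)}$, $\beta>0$, $a=I$, $b=c=0$, $T=2$, $R_0=1$, $\sigma=0$, $\lambda=N_0$, and $w=|t|^{(q-1)/2}$. Apply \eqref{eq:est} to $y(t)\zeta(x/R)$, where $y\in C_0^\infty((0,2))$ and $0\ne\zeta\in C_0^\infty(\bR^d)$. Letting $R\to\infty$ and $\beta\to0$, we would get
$$
\lambda\|y\|_{L_q((0,2),w)}\le N\|(1+\lambda)y-y(\cdot-1)\|_{L_q((0,2),w)}.
$$
Let $y(t)=\chi(t/\varepsilon)+(1+\lambda)^{-1}\chi((t-1)/\varepsilon)$ with $0\ne\chi\in C_0^\infty((0,1))$. As $\varepsilon\to0$, the left-hand side is of order $\varepsilon^{1/q}$ and the right-hand side is of order $\varepsilon^{(q+1)/(2q)}$. This is a contradiction.
\end{remark}

The proof of Theorem \ref{thm:wave} uses parametric resonance. The device of placing ever faster resonant coefficients on consecutive intervals is taken from the counterexamples for the wave equation in \cite{CDS79}.

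\begin{proof}[Proof of Theorem \ref{thm:wave}]
\emph{Step 1.} Put $I^\alpha y(t)=\Gamma(\alpha)^{-1}\int_0^\infty s^{\alpha-1}y(t-s)\,ds$. Let $X$ be the space of continuous functions on $\bR$ with $y(t+1)=-4y(t)$, normed by $\max_{[0,1]}|y|$. The operator $I^\alpha$ is bounded in $X$. Take $0\le\chi_\varepsilon\in C_0^\infty((0,\varepsilon))$ with unit integral, and set
$$
z_\varepsilon=\sum_{j\in\bZ}(-4)^j\chi_\varepsilon(\cdot-j)\in X.
$$
Since $\alpha>1$, the function $s^{\alpha-1}$ is continuous and vanishes at $0$. Hence $I^\alpha z_\varepsilon$ stays bounded in $X$ as $\varepsilon\to0$, and
$$
\max_{[0,\varepsilon]}|I^\alpha z_\varepsilon+c_\alpha|\to0,\qquad c_\alpha=\frac1{\Gamma(\alpha)}\sum_{j\ge1}(-1)^{j+1}4^{-j}j^{\alpha-1}.
$$
The terms of this alternating series decrease in absolute value, so $c_\alpha>0$. Thus, for a small fixed $\varepsilon$, the function
$$
y_0=-(1+\varepsilon I^\alpha)^{-1}I^\alpha z_\varepsilon\in X
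$$
is positive on $[0,\varepsilon]$. Define $a_0=\varepsilon+z_\varepsilon/y_0$, with $a_0=\varepsilon$ where $z_\varepsilon=0$. Then $a_0$ is continuous and $1$-periodic, $a_0\ge\varepsilon$, and $y_0=-I^\alpha(a_0y_0)$.

Write $y_0=Y+W$, where $Y=-I^\alpha(1_{t>0}\,a_0y_0)$ and $W=-I^\alpha(1_{t<0}\,a_0y_0)$. Then $Y=0$ for $t\le0$. For $t>0$,
$$
\partial_t^\alpha Y+a_0Y=-a_0W,\qquad|W(t)|\le N(1+t)^{\alpha-1},
$$
where $\partial_t^\alpha$ is understood as the inverse of $I^\alpha$. Since $y_0$ grows exponentially, for every $p$ we have
\begin{equation}\label{eq:growth}
\|a_0W\|_{L_p(0,j)}\big/\|Y\|_{L_p(0,j)}\to0\quad\text{as }j\to\infty.
\end{equation}

\emph{Step 2.} For $j\ge1$ let $t_j=1-2^{1-j}$ and $M_j=j2^j$. Define
$$
a(t)=a_0\big(M_j(t-t_j)\big),\quad t_j\le t<t_{j+1}.
$$
Suppose that \eqref{eq:wave} holds for some $p$ and $N$ and all $u$. Apply it to $y(t)\cos(\xi x_1)\zeta(x/R)$, where $0\ne\zeta\in C_0^\infty(\bR^d)$, and let $R\to\infty$. For $\xi^2\ge2N$ we obtain
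\begin{equation}\label{eq:ode}
\xi^2\|y\|_{L_p(0,1)}\le2N\|\partial_t^\alpha y+\xi^2ay\|_{L_p(0,1)}.
\end{equation}
By density, this holds for all $y=I^\alpha F$ with $F\in L_p(0,1)$.

Take $\xi^2=M_j^\alpha$ with $j$ large. Let $y=I^\alpha F$ be the solution on $(0,1)$ of the linear Volterra equation
$$
\partial_t^\alpha y+\xi^2ay=-\xi^2\,1_{(t_j,t_{j+1})}(t)\,(a_0W)\big(M_j(t-t_j)\big).
$$
By uniqueness, $y(t)=Y(M_j(t-t_j))$ for $t<t_{j+1}$. Since $M_j(t_{j+1}-t_j)=j$, inequality \eqref{eq:ode} gives $\|Y\|_{L_p(0,j)}\le2N\|a_0W\|_{L_p(0,j)}$. This contradicts \eqref{eq:growth}.
\end{proof}

\end{document}
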